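\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\FF{{\mathbb F}}
\def\RR{{\mathbb R}}
\def\E{{\mathcal E}}
\def\M{{\mathcal M}}
\def\PP{{\mathcal P}}
\def\VN{{\rm VN}}
\def\cc{{\mathsf c}}
\def\eps{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1.}}

\begin{document}
\title[Approximation of $L^p$-$L^q$ multipliers]{Approximation of $L^p$-$L^q$ multipliers on locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine the exponents $1<p<q<\infty$ for which, on every unimodular locally compact group, each $L^p$-$L^q$ multiplier is a weak* limit of convolutions with compactly supported functions. The question goes back to Rieffel's work of 1969. We show that the answer is positive precisely when $p=2$ or $q=2$. For every other pair we construct a finitely generated group on which the approximation fails, and with it the duality theorem of Fig\`a-Talamanca and Gaudry. As a consequence, for $p<2<q$ the multipliers supplied by the group von Neumann algebra and by H\"ormander's theorem need not be weak* dense among all multipliers. The construction relies on an asymptotically sharp restriction inequality for rank one matrices and on non-positively curved complexes of groups.
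\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the space of all $L^p$-$L^q$ multipliers on a locally compact group, for $1<p<q<\infty$. On $\RR^n$ there are two kinds of classical results about this space. Theorems such as H\"ormander's \cite{Hor} give sufficient conditions for membership. The theorem of Fig\`a-Talamanca and Gaudry \cite{FG} describes the whole space, as the weak* closure of the convolutions with test functions. Results of the first kind are now available on arbitrary locally compact groups. Here we decide, for every pair $p<q$, whether the second one extends to all unimodular groups.

\subsection{Multipliers and the group von Neumann algebra}

Let $G$ be a unimodular locally compact group. We denote by $\M_p^q(G)$ the space of bounded operators $L^p(G)\to L^q(G)$ commuting with left translations. It contains the right convolutions
\[
T_f\xi(g)=\int_G f(h)\xi(gh)\,dh,\qquad f\in C_c(G).
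\]
By the commutation theorem, $\M_2^2(G)$ is the group von Neumann algebra $\VN_R(G)$ generated by these operators. Starting from this, Akylzhanov and Ruzhansky \cite{AR} extended H\"ormander's theorem to separable unimodular groups in the form
\begin{equation}\label{EQ:AR}
\|T\|_{L^p(G)\to L^q(G)}\lesssim\|T\|_{L^{r,\infty}(\VN_R(G))},\qquad \tfrac1r=\tfrac1p-\tfrac1q,
\end{equation}
for $1<p\le2\le q<\infty$. We refer to Zhang \cite{Zha} for locally compact quantum groups. It is natural to ask whether all multipliers can be reached from the von Neumann algebra, at least in the limit.

\subsection{The approximation problem}

The weak* topology on operators $L^p\to L^q$ is defined by the functionals
\[
T\mapsto\sum_j\langle T\xi_j,\eta_j\rangle,\qquad\sum_j\|\xi_j\|_p\|\eta_j\|_{q'}<\infty .
\]
Let $\PP_p^q(G)\subset\M_p^q(G)$ be the weak* closure of $\{T_f:f\in C_c(G)\}$. It is the dual of the space $A_p^q(G)$ of functions
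\begin{equation}\label{EQ:Apq}
u(h)=\sum_j\int_G\xi_j(gh)\eta_j(g)\,dg,\qquad\sum_j\|\xi_j\|_p\|\eta_j\|_{q'}<\infty .
\end{equation}
For abelian groups, $\PP_p^q(G)=\M_p^q(G)$ by \cite{FG}. Rieffel \cite{Rie} isolated this approximation property as the condition under which the duality theorem holds on a general group, and left open whether every group has it. For further work on these spaces see \cite{Cow74}.

Most of the later literature concerns $p=q$. There the equality was proved for amenable groups by Herz \cite{Her}, for groups with the approximation property by Cowling \cite{Cow98} and by Daws and Spronk \cite{DS}, and under the $p$-approximation property by Vergara \cite{Ver}. We do not treat $p=q$ here. For $p<q$ we are not aware of any earlier group for which the equality fails. Our main result settles this range.

\begin{thm}\label{THM:main}
Let $1<p<q<\infty$.
\begin{enumerate}
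\item[(i)] If $p=2$ or $q=2$, then $\PP_p^q(G)=\M_p^q(G)$ for every unimodular locally compact group $G$.
\item[(ii)] If $p\ne2$ and $q\ne2$, then there is a finitely generated discrete group $G$ with $\PP_p^q(G)\ne\M_p^q(G)$.
\end{enumerate}
\end{thm}

In case (ii) we construct $T\in\M_p^q(G)$ and a series \eqref{EQ:Apq} which vanishes identically, although $\sum_j\langle T\xi_j,\eta_j\rangle\neq0$. Thus $T$ defines no functional on $A_p^q(G)$, and the Fig\`a-Talamanca--Gaudry duality fails. The theorem also marks a limit of the von Neumann algebra method.

\begin{cor}\label{COR:VN}
Let $1<p<2<q<\infty$, and let $G$ be as in Theorem \ref{THM:main}(ii). Then the operators in $L^{r,\infty}(\VN_R(G))$, where $\frac1r=\frac1p-\frac1q$, are not weak* dense in $\M_p^q(G)$.
\end{cor}

\subsection{Ingredients of the proof}

Part (i) is a short argument with affiliated operators. For part (ii) we write a finitely supported function $v$ as a series of functions $U_\ell$ living on cosets of finite abelian subgroups. The series has very small total norm, and it telescopes because the cosets overlap. At the same time we construct a multiplier of bounded norm whose pairing with $v$ is about one.

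Such telescoping is familiar from the work of Enflo and Davie on the approximation problem \cite{Dav}, and from that of Lafforgue and de la Salle \cite{LdlS}. The difficulty here is that the kernel of a multiplier must lie in $\ell^q\cap\ell^{p'}$, which severely limits the number of cosets. We overcome it with three ingredients.

In Section \ref{SEC:restr} we use the two rulings of the variety of rank one matrices to obtain a function with two almost optimal decompositions, whose test functions are very different. Tensor powers of this example ensure that one test function sees only a few cosets. In Section \ref{SEC:fact} we prove a factorisation which lets us add new tensor factors at a summable cost. Both steps break down when $p=2$ or $q=2$. In Section \ref{SEC:groups} we realise a prescribed pattern of overlapping cosets in a group and estimate convolution norms there. These pieces are assembled in Section \ref{SEC:proof}.

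\section{Notation and preliminaries}

We put $\beta=\frac1p-\frac1q$, so that $1-\beta=\frac1q+\frac1{p'}$. Discrete groups carry counting measure, and $\langle\cdot,\cdot\rangle$ is the bilinear pairing. For a function $f$ on a discrete group we write $\|f\|_M=\|T_f\|_{\ell^p\to\ell^q}$. For a finitely supported $u$, let $\|u\|_A$ be the infimum of $\sum_j\|\xi_j\|_p\|\eta_j\|_{q'}$ over the finite representations \eqref{EQ:Apq} with finitely supported $\xi_j,\eta_j$. For such a representation we have $\langle f,u\rangle=\sum_j\langle T_f\xi_j,\eta_j\rangle$, and hence
\begin{equation}\label{EQ:pair}
|\langle f,u\rangle|\le\|f\|_M\|u\|_A .
\end{equation}

By a \emph{$2$-group} we always mean a vector space over $\FF_2$. On such a group $T_f\xi=f*\xi$, and $T_f$ is its own transpose. For a family $(f_x)$ of functions on a $2$-group, let $S((f_x))$ be the least constant $S$ such that
\begin{equation}\label{EQ:S}
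\Big(\sum_x\|f_x*\xi\|_q^q\Big)^{1/q}\le S\|\xi\|_p,\qquad
\Big\|\sum_xf_x*\xi_x\Big\|_q\le S\Big(\sum_x\|\xi_x\|_p^p\Big)^{1/p}.
\end{equation}
By duality, the second inequality is the first one for the exponents $(q',p')$. We will use the following elementary facts on $2$-groups without further comment.
\begin{itemize}
\item None of $\|\cdot\|_M$, $\|\cdot\|_A$, $S$ increases under translations, automorphisms, multiplication by a character, or extension by zero to a larger group. Restriction to a subgroup does not increase $\|\cdot\|_M$.
\item All three are submultiplicative under tensor products. For $\|\cdot\|_M$ and $S$ this follows from Minkowski's inequality, since $p\le q$.
\item We have $\|f\|_M\le\|f\|_1$ and $\|u\|_A\le\|u\|_{q'}\le\|u\|_1$. For a finite group $U$,
\[
\|1_U\|_A\le|U|^\beta,\qquad\Big\|\sum_{k\in U}\delta_k\otimes f_k\Big\|_M\le|U|^{1-\beta}\max_k\|f_k\|_M .
\]
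\item $S$ is subadditive under unions of families. A union of $n$ families with $S\le1$ has $S\le n^{\max(1/q,1/p')}$.
\end{itemize}
The letters $C$ and $\delta$ denote positive constants which may change from line to line.

Transposition shows that each statement of Theorem \ref{THM:main} for $(p,q)$ is equivalent to the same statement for $(q',p')$. Therefore, \emph{from Section \ref{SEC:restr} on we assume that $1<p<2$, $p<q<\infty$ and $q\ne2$.}

\section{The case of a Hilbert space exponent}

\begin{proof}[Proof of Theorem \ref{THM:main}(i)]
By transposition we may take $q=2$. Let $\phi,\psi\in C_c(G)$. Any $B\in\VN_R(G)$ is a weak* limit on $L^2$ of operators $T_f$, and $T_\psi$ maps $L^p$ into $L^2$. Hence $BT_\psi\in\PP_p^2(G)$.

Now let $T\in\M_p^2(G)$. On $C_c(G)$ the operator $TT_\phi$ is the right convolution with the function $T\check\phi\in L^2(G)$, where $\check\phi(h)=\phi(h^{-1})$. By unimodularity its formal adjoint is of the same kind, so it is closable in $L^2(G)$. Its closure $H$ commutes with left translations and is thus affiliated with $\VN_R(G)$.

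The projections $e_n=1_{[0,n]}(|H^*|)$ tend strongly to the identity, and $e_nH$ extends to an element of $\VN_R(G)$. Consequently $e_nTT_\phi T_\psi\in\PP_p^2(G)$. Let $n\to\infty$, and then let $\psi$ and $\phi$ run through an approximate identity. These limits are bounded and strong, hence weak*, and we obtain $T\in\PP_p^2(G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:VN}]
Since $\ell^p,\ell^{q'}\subset\ell^2$, we have $\VN_R(G)\subset\PP_p^q(G)$. Let $T\in L^{r,\infty}(\VN_R(G))$. By \eqref{EQ:AR}, the operators $T1_{[0,n]}(|T|)\in\VN_R(G)$ are bounded in $\M_p^q(G)$. The trace is finite and $r>1$, so they tend to $T$ in $L^1(\VN_R(G))$. Their kernels therefore converge pointwise, and $T\in\PP_p^q(G)$. It remains to apply Theorem \ref{THM:main}(ii).
\end{proof}

\section{A restriction inequality for rank one matrices}\label{SEC:restr}

Let $m=2^d$ and $E=\FF_2^d$, and let $Z_0$ be the additive group of $d\times d$ matrices over $\FF_2$. We identify $D=(E\setminus0)^2$ with the set of rank one matrices $ab^T$, and put
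\[
\chi_{ab}(z)=(-1)^{a^Tzb},\qquad \E c=\sum_{(a,b)\in D}c(a,b)\chi_{ab}.
\]
The subsets of $D$ with fixed $a$ are called \emph{rows}, and those with fixed $b$ are called \emph{columns}. In the next two statements, $L^r$ norms on $Z_0$ refer to the probability measure. Estimating even moments by counting is a standard method in finite field restriction theory, see \cite{MT}. What we need is the asymptotically exact constant.

\begin{lem}\label{LEM:ext}
Let $2\le s<r<\infty$. Suppose that $\|c\|_s\le1$, and that $\|c1_\Lambda\|_s\le\mu$ for every row or column $\Lambda$. Then
\[
\|\E c\|_r\le m^{1-\frac1r-\frac1s}\big(\min\{1,C\mu^\delta\}+Cm^{-\delta}\big),
\]
where $C$ and $\delta$ depend only on $r$ and $s$.
\end{lem}

\begin{proof}
\step1 Counting. A matrix $N$ of rank $\rho$ has at most $C_hm^{h-\rho}$ representations as a sum of $h$ elements of $D$. Indeed, write $N=AB^T$ with $d\times h$ matrices $A,B$. Sylvester's inequality gives $\rank A+\rank B\le h+\rho$. The column spaces of $A$ and $B$ contain those of $N$ and $N^T$, so there are at most $C_hm^{h-\rho}$ choices for them. Given these spaces, there are at most $2^{2h^2}$ choices for $A,B$.

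Let $k\ge4$ be even. Then $\|\E c\|_k^k\le\|\E|c|\|_k^k$, and the latter is the sum of $\prod|c(\omega_i)|$ over the $k$-tuples in $D$ with sum zero. Fixing $\omega_1$, we obtain
\begin{equation}\label{EQ:flat}
\|\E c\|_k^k\le Cm^{k-2}\,|\mathrm{supp}\,c|\,\|c\|_\infty^k .
\end{equation}
By the Cauchy--Schwarz inequality, the convolution powers satisfy $\sum_{N\ne0}|c^{*h}(N)|^2\le Cm^{h-1}\|c\|_2^{2h}$. Applying this with $h-1$ to $c^{*h}(0)=\sum_Dc\cdot c^{*(h-1)}$, we get
\begin{equation}\label{EQ:2h}
\|\E c\|_{2h}^{2h}\le Cm^{h-1}\|c\|_2^{2h},\qquad h\ge2 .
\end{equation}

A tuple contained in no row and no column has two entries which differ in both coordinates. Their sum has rank two, so it has $O(1)$ such representations. Hence the part of $(\E|c|)^2$ coming from these pairs has $L^2$ norm at most $C\|c\|_2^2$. Pairing it with $(\E|c|)^{k-2}$ and using \eqref{EQ:2h} with $h=k-2$, we find
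\begin{equation}\label{EQ:main-terms}
\|\E c\|_k^k\le\sum_\Lambda\|\E(|c|1_\Lambda)\|_k^k+Cm^{\frac{k-3}2}\|c\|_2^k,
\end{equation}
where $\Lambda$ runs over all rows and columns.

\step2 The case of even $r=k$. Put $K=m^{1-1/k-1/s}$ and $\theta=m^{-1/(4ks)}$. We split $c$ according to the size of its values.

The part where $|c|\approx2^{-j}\theta m^{-1/s}$, $j\ge0$, contributes at most $C(2^{-j}\theta)^{1-s/k}K$ by \eqref{EQ:flat}. The part where $|c|>\theta^{-1}m^{-1/s}$ has at most $\theta^sm$ points. By the Hausdorff--Young and H\"older inequalities it contributes at most $\theta^{s/k'-1}K$. Together these contributions are $O(m^{-\delta}K)$.

We may thus assume that $c$ is supported on at most $\theta^{-s}m$ points and that $|c|^s\le m^{-3/4}$. By H\"older's inequality, the last term of \eqref{EQ:main-terms} is then $O(m^{-3/8}K^k)$. The Hausdorff--Young and H\"older inequalities bound the first term by
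\[
K^k\sum_\Lambda w_\Lambda^{k/s},\qquad w_\Lambda=\|c1_\Lambda\|_s^s .
\]
This sum is at most $2\mu^{k-s}$. It is also at most $1+O(m^{-\delta})$. Indeed, the $\Lambda$ with $w_\Lambda\le m^{-1/4}$ contribute $O(m^{-\delta})$. At most $m^{1/4}$ rows and $m^{1/4}$ columns remain, and $|c|^s$ has mass at most $m^{-1/4}$ on their intersections. So the remaining $w_\Lambda$ add up to at most $1+m^{-1/4}$.

\step3 The general case. Take an even $k\ge\max(r,4)$, and define $\vartheta$ and $s_1$ by
\[
\tfrac1r=\tfrac{1-\vartheta}2+\tfrac\vartheta k,\qquad\tfrac1s=\tfrac{1-\vartheta}2+\tfrac\vartheta{s_1}.
\]
Then $2\le s_1<k$. Consider $c_z=\sgn(c)|c|^{s(\frac{1-z}2+\frac z{s_1})}$. For $\mathrm{Re}\,z=0$ we have $\|\E c_z\|_2\le1$. For $\mathrm{Re}\,z=1$ we have $|c_z|^{s_1}=|c|^s$, so Step 2 applies with $\mu^{s/s_1}$ in place of $\mu$. The three lines theorem completes the proof.
\end{proof}

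We now add a variable $v\in E^2$, with counting measure, and let $\E$ and its transpose $\E^*$ act for each $v$ separately. Rows and columns in $E^2\times D$ are those lying over a single $v$.

\begin{cor}\label{COR:restr}
Let $1<p<t\le2$ and $\|\xi\|_{L^p(Z_0\times E^2)}\le1$, and put $c=m^{1/p'-1/t}\E^*\xi$. Then
\[
\|c\|_t\le(1+Cm^{-\delta})\|\xi\|_p,\qquad\|c\|_\infty\le m^{1/p'-1/t}.
\]
Moreover, for every $\tau>0$ there is $n$, independent of $\xi$ and $m$, with the following property for large $m$. We can write $c=c'+c''+c'''$ with disjoint supports, where $c'$ is supported on $n$ rows, $c''$ is supported on $n$ columns, and $\|c'''\|_t\le\tau$.
\end{cor}

\begin{proof}
The first bound follows by duality from Lemma \ref{LEM:ext} with $r=p'$, $s=t'$, together with $\ell^p\subset\ell^t$. The second is trivial.

Delete the $O(\rho^{-t})$ rows and columns on which $c$ has $\ell^t$ norm greater than $\rho$. Let $c'''$ be what remains, and put $y_v=\|c'''(v,\cdot)\|_t$. We test $c(v,\cdot)$ against the norming functional of $c'''(v,\cdot)$, to which Lemma \ref{LEM:ext} applies with $\mu=(\rho/y_v)^{t-1}$. This gives $y_v\le C(\rho/y_v)^\delta+Cm^{-\delta}$. So $\max_vy_v$ is small when $\rho$ is small and $m$ is large. Finally, $y_v\le2\|\xi(\cdot,v)\|_p$ yields $\sum_vy_v^t\le2^p\max_vy_v^{t-p}$.
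\end{proof}

The following consequence is all that will be used later. We return to counting measure on $Z=Z_0\times E^2$.

\begin{prop}\label{PROP:switch}
There are a number $1\le\nu\le2|Z|$, integer-valued functions $u_w$ and functions $f_w$ on $Z$, for $w\in\{*,0,1\}$, with $\|u_w\|_1\le|Z|$, $\|f_w\|_1\le1$ and the following properties.
\begin{enumerate}
\item[(a)] The function $u_w*f_w$ does not depend on $w$ and is a convex combination of characters. In particular, $\langle f_w,u_w\rangle=1$.
\item[(b)] For each $w\in\{0,1\}$ there are functions $\alpha_a$ and elements $h_a\in Z$ such that
\[
u_*=\sum_a\alpha_a,\qquad u_w=\sum_a\alpha_a(\cdot+h_a),\qquad\sum_a\|\alpha_a\|_A\le\nu .
\]
\item[(c)] $\nu\|f_w\|_M\le1+O(2^{-\delta d})$.
\item[(d)] $\nu S(f_0,f_1)\le1+o(1)$ as $d\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
For $i,j\in\{0,1\}$ put
\[
u^{ij}=\sum_{(a,b)\in D}\chi_{ab}\otimes\delta_{(ia,jb)} .
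\]
We take $(u_*,u_0,u_1)=(u^{00},u^{10},u^{01})$ if $q>2$, and $(u_*,u_0,u_1)=(u^{11},u^{01},u^{10})$ if $q<2$. Let $f_w=u_w/(|D||Z_0|)$. Then $u_w*f_w=|D|^{-1}\sum_D\chi_{ab}\otimes\delta_0$, which gives (a).

By the symmetry between rows and columns, it suffices to check (b) for $w=0$. Let $X_a=\{z:a^Tz=0\}$, a subgroup of index $m$. With the probability measure on $Z_0$, convolution by $u^{ij}$ is
\[
T^{ij}=\E P^{ij}\E^*,
\]
where $P^{ij}$ is induced by the permutation $(v,a,b)\mapsto(v+(ia,jb),a,b)$. Passing to counting measure multiplies the operator norms by $|Z_0|^{1-\beta}$. Below, $\tau$ is arbitrarily small and $o(1)$ refers to $m\to\infty$ with $\tau$ fixed.

\medskip\noindent\underline{The case $q>2$.}
In (b) take $\alpha_a=\sum_{b\neq0}\chi_{ab}\otimes\delta_0=(m1_{X_a}-1)\otimes\delta_0$ and $h_a=(0,a,0)$, with
\[
\nu=(m-1)|Z_0|^\beta(m^{1-\beta}+1).
\]
Corollary \ref{COR:restr} with $t=2$ and Lemma \ref{LEM:ext} with $s=2$, $r=q$ give $\|T^{ij}\|\le(1+Cm^{-\delta})m^\beta$. This is (c).

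For (d), let $\|\xi\|_p\le1$ and decompose $c$ as in Corollary \ref{COR:restr}. The function $P^{10}c''$ has at most $n$ non-zero values over each $v$. So $\|\E P^{10}c''\|_q\le\sqrt n\|c''\|_2=o(m^{1/2-1/q})$. The same holds for $P^{01}c'$. Therefore
\[
m^{-\beta}\|T^{10}\xi\|_q\le\|c'\|_2+\tau+o(1),\qquad m^{-\beta}\|T^{01}\xi\|_q\le\|c''\|_2+\tau+o(1).
\]
Since $\|c'\|_2^2+\|c''\|_2^2\le1+o(1)$ and $q>2$, the first inequality in \eqref{EQ:S} follows. The same argument for $(q',p')$ gives the second.

\medskip\noindent\underline{The case $q<2$.}
Put $\alpha=\sum_{b\ne0}\chi_{ab}\otimes\delta_{(0,b)}$. Summing these functions over $a$ gives $u_0$, and summing their translates $\alpha_a$ by $h_a=(0,a,0)$ gives $u_*$. Since $\alpha=|X_a|^{-1}1_{X_a}*\alpha$, we have $\|\alpha\|_A\le|X_a|^{-1/p'}\|\alpha\|_{q'}$. So (b) holds with
\[
\nu=(m-1)|Z_0|^\beta m^{1/p'+1/q'}.
\]
Now $\|\E c\|_q\le\|c\|_q$, because $L^2\subset L^q$ and $\ell^q\subset\ell^2$. Corollary \ref{COR:restr} with $t=q$ gives $\|T^{ij}\|\le(1+Cm^{-\delta})K$, where $K=m^{1/q-1/p'}$. This is (c).

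The function $P^{01}c''$ lies over at most $n$ points $v$. So $\|\E P^{01}c''\|_q\le n\|c''\|_2=o(1)$, as $\|c\|_\infty=o(1)$ and $q<2$. The same holds for $P^{10}c'$. Thus, up to errors of norm $\tau+o(1)$,
\[
K^{-1}T^{01}\xi=\E P^{01}c',\qquad K^{-1}T^{10}\xi=\E P^{10}c''.
\]
The first inequality in \eqref{EQ:S} follows from $\|c'\|_q^q+\|c''\|_q^q\le1+o(1)$.

For the second, let $\|\xi_0\|_p^p+\|\xi_1\|_p^p\le1$, with associated functions $c_0,c_1$. The supports of $P^{01}c_0'$ and $P^{10}c_1''$ share at most $n^2$ points, where both functions are $o(1)$. Hence
\[
\|P^{01}c_0'+P^{10}c_1''\|_q^q\le\|\xi_0\|_p^q+\|\xi_1\|_p^q+o(1)\le1+o(1),
\]
which completes the proof.
\end{proof}

\section{A factorisation on spaces of matrices}\label{SEC:fact}

Let $\FF$ be a finite field of characteristic two, let $Y=\FF^n$, and let $W=Y^{s+1}$ be the space of $(s+1)\times n$ matrices. For $a\in\{1\}\times\FF^s$, define $\iota_a:Y\to W$ by $\iota_a(y)=(a_0y,\dots,a_sy)$. We also write $\iota_a$ for the induced extension of functions by zero.

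\begin{prop}\label{PROP:fact}
There is $s\ge1$, depending only on $p,q$, such that the following holds for all $\FF$ and all $n>s$. If $\Psi$ is a convex combination of characters of $Y$, then
\[
|\FF|^{-s}\sum_a\iota_a\Psi-\delta_0=\sum_ju_j*G_j,\qquad\sum_j\|u_j\|_A\|G_j\|_M\le\frac8{|\FF|}.
\]
Here there are at most $|W|^2$ terms, the $u_j$ are integer-valued, $\|u_j\|_1\le2|W|^3$ and $\|G_j\|_1\le2$.
\end{prop}

\begin{proof}
Let $R$ be the space of square matrices of order $s+1$, and let $\chi$ be a non-trivial additive character of $\FF$. Let $\mu_0$ be the uniform probability on the invertible matrices. Let $\mu_1$ be the uniform probability on the matrices whose kernel is spanned by some $a\in\{1\}\times\FF^s$. Their supports have at least $|R|/4$ and $|R|/(4|\FF|)$ elements, respectively. Put
\[
\widehat\mu_i(P)=\sum_{Q\in R}\mu_i(Q)\chi(\Tr QP),\qquad\Delta=\widehat\mu_1-\widehat\mu_0 .
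\]
Then $\|T_\Delta\|_{\ell^2\to\ell^2}\le4|\FF|$ and $\|\Delta\|_2^2\le8|\FF|$.

The function $\widehat\mu_0$ has $\ell^2$ norm at most $2$ and is invariant under left multiplication by invertible matrices. Every non-zero orbit has at least $|\FF|^s$ elements, so $|\widehat\mu_0(P)|\le2|\FF|^{-s/2}$ for $P\ne0$. By invariance of $\mu_1$ we have $\widehat\mu_1(P)=\sum_Q\mu_1(Q)\widehat\mu_0(QP)$. For $P\neq0$, the event $QP=0$ has probability at most $|\FF|^{-s}$. Since $\Delta(0)=0$, we conclude that $\|\Delta\|_\infty\le5|\FF|^{-s/2}$.

If $q>2$, choose $p_1<2$ with $p\le p_1$ and $p_1'\le q$. We bound $\|\Delta\|_M$ by the $\ell^{p_1}\to\ell^{p_1'}$ norm, and interpolate between $\ell^2\to\ell^2$ and $\ell^1\to\ell^\infty$. If $q<2$, we interpolate between $\|\Delta\|_2$ and $\|\Delta\|_\infty$. For $s$ large this gives
\begin{equation}\label{EQ:Delta}
\|\Delta\|_M\le\frac8{|\FF|}\quad(q>2),\qquad\qquad\|\Delta\|_{q'}\le\frac8{|\FF|}\quad(q<2).
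\end{equation}

For an $n\times(s+1)$ matrix $\pi$ and $N\in W$, put $\Delta_\pi(N)=\Delta(N\pi)$ and $U_\pi=\{N:N\pi=0\}$. The average of $\chi(\Tr QN\pi)$ over $\pi$ is $1$ if $QN=0$, and $0$ otherwise. Hence
\[
|W|^{-1}\sum_\pi\Delta_\pi=|\FF|^{-s}\sum_a1_{\iota_aY}-\delta_0 .
\]
Write $\Psi=\sum_\omega\lambda_\omega\omega$, and extend each character $\omega$ to $W$ by evaluating it on the top row. Since $a_0=1$, the function to be factorised equals
\[
\sum_{\omega,\pi}\frac{\lambda_\omega}{|W||U_\pi|}\,(\omega1_{U_\pi})*(\omega\Delta_\pi).
\]
Up to an automorphism, $\Delta_\pi$ is the tensor product of $1_{U_\pi}$ and a restriction of $\Delta$ to a subgroup.

If $q>2$, we take $u_j=\omega1_{U_\pi}$ and use $\|\Delta_\pi\|_M\le|U_\pi|^{1-\beta}\|\Delta\|_M$. If $q<2$, we take for $u_j$ the function $\omega\Delta_\pi$ multiplied by a common denominator of the values of $\Delta$, which can be chosen at most $|R|^2\le|W|^2$. In that case we use $\|\Delta_\pi\|_A\le|U_\pi|^\beta\|\Delta\|_{q'}$. In both cases $G_j$ is the remaining factor, and \eqref{EQ:Delta} gives the result.
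\end{proof}

\section{Multipliers on groups built from incidence structures}\label{SEC:groups}

Let $V$ be a countable $2$-group. Consider a countable system of \emph{points} and \emph{lines}. Each line $\ell$ comes with a finite $2$-group $A_\ell$ of \emph{positions}, a bijection $k\mapsto x(\ell,k)$ from $A_\ell$ onto its points, and \emph{shifts} $h(\ell,k)\in V$. We assume that
\begin{equation}\label{EQ:girth}
\begin{gathered}
\text{every point lies on one, two or three lines, and}\\
\text{the incidence graph has no cycles of length $4$ or $6$.}
\end{gathered}
\end{equation}

\begin{thm}\label{THM:group}
There is a countable group $G$ containing $V$ as a central subgroup and containing each $A_\ell\times V$, with elements $y_\ell$ and elements $g_x$ in distinct cosets of $V$, such that
\begin{equation}\label{EQ:rel}
(k,v)\,y_\ell=g_{x(\ell,k)}\,(v+h(\ell,k)),\qquad k\in A_\ell,\ v\in V.
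\end{equation}
Let $f_x$ be finitely supported functions on $V$. Define $f(g_xv)=f_x(v)$, and $f=0$ elsewhere on $G$. Put $F_\ell(k,v)=f_{x(\ell,k)}(v+h(\ell,k))$. Then, with an absolute constant $C$,
\begin{equation}\label{EQ:norm}
\|f\|_M\le C\Big(\sup_\ell\|F_\ell\|_M+S\big((f_x)\big)\Big).
\end{equation}
\end{thm}

We use the developability theorem \cite[Theorem III.$\mathcal C$.4.17]{BH}. It states that a complex of groups over a connected Euclidean polyhedral complex with finitely many shapes is developable if its local developments are non-positively curved, and that its simply connected development is then CAT(0). In dimension two, the curvature condition says that the vertex links have no injective loops shorter than $2\pi$. The proof of \eqref{EQ:norm} sorts edges by the direction to a base point, in the spirit of Haagerup's inequality \cite{Haa}.

\begin{proof}[Proof of Theorem \ref{THM:group}]
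\step1 The group. Form a complex with two vertices $\mathsf r,\mathsf s$ and one more vertex for each line $\ell$. It has an edge from $\mathsf r$ to $\mathsf s$ for each point $x$, and edges $\mathsf r\ell$ and $\mathsf s\ell$ for each line. For each incidence $x\in\ell$ attach a triangle with sides $x$, $\mathsf r\ell$, $\mathsf s\ell$, having angle $\pi/2$ at $\ell$ and angles $\pi/4$ at $\mathsf r,\mathsf s$.

Place the group $A_\ell\times V$ at the vertex $\ell$ and the group $V$ on every other cell, with inclusions as structure maps. For $x=x(\ell,k)$, give the flag consisting of the triangle $(x,\ell)$, the edge $\mathsf s\ell$ and the vertex $\ell$ the twisting element $(k,h(\ell,k))$. All other twisting elements are trivial. The local groups are abelian and the dimension is two, so this is a complex of groups.

The developed link at $\ell$ is the complete bipartite graph on two copies of $A_\ell$, with edges of length $\pi/2$. The links at $\mathsf r$ and $\mathsf s$ are the incidence graph, with edges of length $\pi/4$. By \eqref{EQ:girth} the complex of groups is developable. Let $G$ be its fundamental group and $X$ its CAT(0) development.

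Take the maximal tree formed by all the edges $\mathsf r\ell$ and one edge $\mathsf s\ell$. The edges $x$ and $\mathsf s\ell$ give elements $g_x$ and $y_\ell$, the subgroup $V$ is central, and the triangles give \eqref{EQ:rel}. The lifts of $\mathsf r$ and the lifts of $\mathsf s$ are each indexed by $G/V$. We call them \emph{outputs} and \emph{inputs}, and we call the lifts of the vertices $\ell$ \emph{centres}. The edge of type $x$ at the output $gV$ ends at the input $gg_xV$. Edges are geodesics and geodesics are unique, so the cosets $g_xV$ are distinct.

We regard $T_f$ as a matrix of blocks indexed by outputs and inputs. An edge of type $x$ carries the convolution with a translate of $f_x$, and all other blocks vanish. The neighbours of a centre of type $\ell$ span a complete bipartite graph, and the compression of $T_f$ to them is the convolution with $F_\ell$.

\step2 Geometry. Fix an output $o$. For an input or output $z\ne o$, the direction from $z$ to $o$ lies on a closed edge $(x_z,\ell_z)$ of the incidence graph. We say that $z$ \emph{faces} an adjacent centre $\lambda$ if $\angle_z(o,\lambda)<\pi/2$. The vertex $o$ faces nothing. Recall that $\angle_z(o,z')\ge\pi/2$ implies $d(o,z')>d(o,z)$. We note three facts.
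\begin{enumerate}
\item The vertex $z$ faces the adjacent centre of type $\ell_z$. Every centre that it faces has a type passing through $x_z$, so it faces at most three centres.
\item If $zz'$ is an edge of type $x$ and $d(o,z')\le d(o,z)$, then $x\in\ell_z$. Indeed, $x$ is at distance less than $\pi/2$ in the link from the direction to $o$.
\item At most one input and one output adjacent to a centre $\lambda$ fail to face it. Two such vertices of the same kind would both be closer to $o$ than $\lambda$. But $\lambda$ is the midpoint of the geodesic joining them, which contradicts the convexity of $d(o,\cdot)$.
\end{enumerate}

\step3 The estimate. Let $T_1$ be the sum, over all centres, of the compressions of $T_f$ to the vertices facing that centre. By (1) and $p\le q$, we have $\|T_1\|\le9\sup_\ell\|F_\ell\|_M$. In $T_f-T_1$ the block of an edge $e$ is multiplied by $1-n(e)$, where $n(e)\le3$ is the number of centres faced by both endpoints.

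If $n(e)\ge2$, then at either endpoint $z$ the type of $e$ lies on two lines through $x_z$, so it equals $x_z$. Orient such edges arbitrarily. If $n(e)=0$, orient $e$ away from an endpoint $z$ which is at least as far from $o$ as the other. By (2), the other endpoint is adjacent to the centre of type $\ell_z$ at $z$. It does not face this centre, so by (3) it is determined by $z$.

Thus every vertex has at most two outgoing edges. The oriented edges therefore split into four families of vertex-disjoint stars. A vertex has one edge of each type, so each star defines an operator of norm at most $2S((f_x))$ by \eqref{EQ:S}. Since $p\le q$, the same bound holds for a disjoint union of stars. This proves \eqref{EQ:norm}.
\end{proof}

\section{Multipliers which cannot be approximated}\label{SEC:proof}

\subsection{Tensor powers}

We identify $\FF_4$ with $\FF_2^2$ as an additive group, and call its elements \emph{colours}. The first coordinate of a colour is its \emph{parity}. For a non-trivial character $\psi$ of $\FF_4$, the function $\psi(y_1y_2)$ on $\FF_4^2$ has Fourier transform of modulus $4$. Interpolate between this $\ell^2$ bound and the trivial bound for a nearby pair of exponents. We obtain $\gamma\in[\frac12,1)$, depending only on $p,q$, such that
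\begin{equation}\label{EQ:gamma}
\|\psi(y_1y_2)\|_M\le\gamma\,16^{1-\beta}.
\end{equation}
Fix $l$ so large that $L=2^{l+4}$ satisfies
\begin{equation}\label{EQ:l}
2^{15}\,2^{l\max(1/q,1/p')}\le\tfrac\gamma2L^{1-\beta}.
\end{equation}

Let $\Theta=\FF_2^l\times\FF_2^4$, and let $\Sigma=\FF_4^{l+5}$ be the set of \emph{states}. For $\theta=(\theta',\theta'')\in\Theta$, put $\widehat\theta=(1,\theta',\theta'')\in\FF_2^{l+5}\subset\Sigma$. Regarding $\theta''$ as $(y_1,y_2)\in\FF_4^2$, we give $\theta$ the colour $\cc(\theta)=y_1y_2$. For $\theta\in\Theta^N$, we define $\widehat\theta\in\Sigma^N$ componentwise and let $\cc(\theta)$ be the sum of the colours of the components. All the vectors $\widehat\theta$ are binary with first coordinate $1$. Hence
\begin{equation}\label{EQ:indep}
\text{any three distinct vectors $\widehat\theta$ are linearly independent over $\FF_4$.}
\end{equation}

Let $I=\FF_2^{l+1}\times\{1,2\}$. For $\varphi\in\FF_2^{l+1}$ and $\sigma\in\Sigma$, let $\varphi\cdot\sigma\in\FF_4$ be the scalar product with the first $l+1$ coordinates of $\sigma$. To a pair $(\sigma,\theta)$ we attach a word $w\in\{*,0,1\}^I$. Its letter $w_{\varphi,j}$ is $*$ if $\varphi\cdot\widehat\theta=1$, and is the $j$-th coordinate of $\varphi\cdot\sigma$ otherwise.

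With the notation of Proposition \ref{PROP:switch}, put
\[
Z_1=Z^I,\qquad\nu_1=\nu^{|I|},\qquad e=\dim_{\FF_2}Z_1=|I|(d^2+2d).
\]
Let $u_{\sigma,\theta}=\bigotimes_{i\in I}u_{w_i}$ and $f_{\sigma,\theta}=\bigotimes_{i\in I}f_{w_i}$. For $\sigma\in\Sigma^N$ and $\theta\in\Theta^N$ we take the tensor products over the components, which are functions on $Z_1^N$. They do not change when $\sigma$ is replaced by $\sigma+\kappa\widehat\theta$ with $\kappa\in\FF_4$.

\begin{lem}\label{LEM:cell}
For large $d$ there is $\eps=O(2^{-\delta d})$ such that, for all $N$, all $\sigma\in\Sigma^N$ and all characters $\psi$ of $\FF_4$,
\begin{align}
\Big\|\sum_\theta\delta_\theta\otimes u_{\sigma,\theta}\Big\|_A&\le(L^\beta\nu_1)^N,\label{EQ:K1}\\
\Big\|\sum_\theta\psi(\cc(\theta))\,\delta_\theta\otimes f_{\sigma,\theta}\Big\|_M&\le\big((1+\eps)\gamma_\psi L^{1-\beta}/\nu_1\big)^N,\label{EQ:K2}\\
S\big((f_{\sigma,\theta})_{\sigma,\theta}\big)&\le\big(\tfrac\gamma2L^{1-\beta}/\nu_1\big)^N.\label{EQ:K3}
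\end{align}
Here $\gamma_\psi=1$ if $\psi$ is trivial, and $\gamma_\psi=\gamma$ otherwise.
\end{lem}

\begin{proof}
By submultiplicativity we may take $N=1$.

For fixed $\sigma$, Proposition \ref{PROP:switch}(b) writes the factor with index $(\varphi,j)$ as $\sum_a\alpha_a(\cdot+(1+\varphi\cdot\widehat\theta)h_a)$. On expanding the product, each term has the form $(\theta,z)\mapsto\alpha(z+h(\theta))$ with $h$ affine. This is the image of $1_\Theta\otimes\alpha$ under an affine bijection, and \eqref{EQ:K1} follows.

The word does not depend on $\theta''$. So the function in \eqref{EQ:K2} is the tensor product of $\sum_{\theta'}\delta_{\theta'}\otimes f_{\sigma,\theta}$ and $\psi(y_1y_2)$. We apply Proposition \ref{PROP:switch}(c) and \eqref{EQ:gamma}.

By (c) and (d) of that proposition, the family of all words with a given set of stars has $S\le2/\nu_1$ for large $d$. There are $2^l$ such sets. A word determines $\theta'$, and it determines the first $l+1$ coordinates of $\sigma$ modulo $\FF_4(1,\theta')$. So it comes from at most $2^{14}$ pairs $(\sigma,\theta)$. Now \eqref{EQ:K3} follows from \eqref{EQ:l}.
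\end{proof}

\subsection{Schemes}

We need a way of recording linear relations in which only a bounded number of terms meet at a time.

A \emph{scheme} over a finite $2$-group $W$ is a finite set of \emph{nodes}. A node $\lambda$ has a function $u_\lambda$ on $W$ and four \emph{ports}, one of each colour $\cc$, carrying functions $g_{\lambda,\cc}$ on $W$. The node is \emph{balanced} if $\sum_\cc g_{\lambda,\cc}=0$.

Some ports are grouped into disjoint \emph{junctions}. A junction consists of two or three ports of one colour $\cc$, each with a shift $h\in W$. We require that the functions $u_\lambda(\cdot+h)$ add up to zero and that the functions $g_{\lambda,\cc}(\cdot+h)$ coincide.

An \emph{end} of type $(u,g,i)$, where $i\in\{0,1\}$, is a node with function $(-1)^iu$ whose two ports of parity $i$ lie in no junction and both carry $(-1)^ig$. Ends can be modified by the following moves, which add only balanced nodes.
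\begin{enumerate}
\item[(M1)] Suppose that $u=\sum_ku_k(\cdot+h_k)$, with one or two terms. Then $(u,g,i)$ can be replaced by the ends $(u_k,g(\cdot+h_k),1-i)$. For each $k$ add a node with function $-(-1)^iu_k$. Let its ports of parity $i$ carry $(-1)^ig(\cdot+h_k)$, and let its other ports carry the negative of this. Then form one junction for each colour of parity $i$. In particular, the parity of an end can be changed at will.
\item[(M2)] Two ends $(u,g,0)$, $(u,g',0)$ can be replaced by $(u,G,0)$, $(u,0,0)$, where $G=g+g'$. Add four nodes with functions $-u,-u,u,u$, whose ports $(0,0),(0,1),(1,0),(1,1)$ carry
\[
(g,g',-G,0),\quad(g',g,0,-G),\quad(G,G,-G,-G),\quad(0,0,0,0).
\]
Pair the parity $0$ ports of the first two nodes with the given ends, and their parity $1$ ports with the last two nodes, matching colours and functions.
\item[(M3)] Two ends $(u,g,i)$, $(-u,g,i)$ can be removed by joining their ports. Conversely, two new nodes joined along their ports of parity $1$ create the ends $(u,0,0)$, $(-u,0,0)$.
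\end{enumerate}

\begin{lem}\label{LEM:close}
Let $M\le Q$ be a positive integer. Consider at most $Q$ ends $(u_k,g_k,i_k)$, where each $Mu_k$ is non-zero and integer-valued, and $\|u_k\|_1,\|g_k\|_1\le Q$. Suppose that
\[
\sum_k\sum_{z\in W}u_k(z)=0,\qquad\sum_ku_k*g_k=0 .
\]
Then all the ends can be removed by adding $O(Q^3)$ balanced nodes with $\|u_\lambda\|_1\le Q$ and $\|g_{\lambda,\cc}\|_1\le Q^4$. No new junction contains ports of two of the given ends.
\end{lem}

\begin{proof}
First apply (M1) with one term to every end, which ensures the last assertion. Next, split off one point mass at a time by (M1). We arrive at no more than $Q^3$ ends $(\pm\delta_0/M,g,0)$, in which each $g$ is a translate of some $g_k$. By the first hypothesis the two signs occur equally often. By the second, the sum of the functions $g$ is the same for both signs. Using (M2), collect this sum on one end of each sign. Then remove the ends in pairs by (M3).
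\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{THM:main}(ii)]
We build an incidence structure in stages $n=1,2,\dots$. Stage $n$ uses Lemma \ref{LEM:cell} with $N=N_n$, and prepares $K_n=N_{n+1}-N_n$ further tensor factors.

\step1 Parameters. Let $s$ be as in Proposition \ref{PROP:fact}. Let $C_1$ be a large constant depending only on $s$, to be specified in Step 2. Given $N_n$, let $K_n$ be the largest multiple of $s$ such that
\[
Q_n:=2^{C_1eK_n}\le\gamma^{-N_n/64}.
\]
If $N_1$ is large in terms of $d$, then $K_n\ge c_0N_n/e$, where $c_0>0$ depends only on $p,q$. Since $e\eps\to0$ as $d\to\infty$, we can fix $d$ so large that
\begin{equation}\label{EQ:eps}
(1+\eps)^{N_n}\le2^{K_n/(2s)}\le Q_n .
\end{equation}
The integer $N_1$ will be chosen last, and no constant $C$ below depends on it.

Identify $Z_1^{K_n}$ with $\FF^{es}$, where $|\FF|=2^{K_n/s}$. Let $W_n=(Z_1^{K_n})^{s+1}$, with the $2^{K_n}$ embeddings $\iota_a$ of Section \ref{SEC:fact}. Put $W_0=Z_1^{N_1}$ and $V=\bigoplus_{n\ge0}W_n$.

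A \emph{class} at stage $n$ is a sequence $\mathbf a=(a_1,\dots,a_{n-1})$ of indices of such embeddings. There are $2^{N_n-N_1}$ classes. Each defines an embedding of $Z_1^{N_n}$ in $W_0\oplus\dots\oplus W_{n-1}$, and we write $u^{\mathbf a}_{\sigma,\theta}$, $f^{\mathbf a}_{\sigma,\theta}$ for the transported functions.

Choose $\mu_n$, an integer power of $2$, and $t_n>0$ such that
\begin{gather*}
\rho_n:=\mu_n2^{N_n-N_1}(|\Sigma|L^\beta\nu_1)^{N_n}\in\big(\tfrac12\gamma^{N_n/4},\gamma^{N_n/4}\big],\\
\mu_nt_n2^{N_n-N_1}(|\Sigma|L)^{N_n}=1 .
\end{gather*}
Then $M_n=\mu_n/\mu_{n+1}$ is a positive integer, and
\begin{equation}\label{EQ:t}
t_n(L^{1-\beta}/\nu_1)^{N_n}=\rho_n^{-1},\qquad t_{n+1}/t_n=M_n(2|\Sigma|L)^{-K_n}.
\end{equation}

\step2 The scheme of stage $n$. This is a scheme over $W_n$. We start from three kinds of ends.

\emph{Entry nodes.} For each sign $\varsigma=\pm1$ take a node with function $\varsigma\delta_0$. Its ports of parity $0$ carry $\varsigma\delta_0$, and its ports of parity $1$ carry $-\varsigma\delta_0$. It provides the end $(\varsigma\delta_0,\varsigma\delta_0,0)$. Its ports of parity $1$ are reserved for the previous stage.

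\emph{Virtual nodes.} For each $a$, each $\bar\sigma\in\Sigma^{K_n}$, $\bar\theta\in\Theta^{K_n}$ and each $\varsigma=\pm1$, take a node with function $\varsigma M_n^{-1}\iota_au_{\bar\sigma,\bar\theta}$. It has only the two ports whose parity is opposite to that of $\cc(\bar\theta)$. Both carry $-\varsigma(t_{n+1}/t_n)\iota_af_{\bar\sigma,\bar\theta}$. These nodes will stand for parts of the entry nodes of the next stage. All other nodes are called \emph{real}.

By Proposition \ref{PROP:switch}(a), $\Psi=u_{\bar\sigma,\bar\theta}*f_{\bar\sigma,\bar\theta}$ is a fixed convex combination of characters. By \eqref{EQ:t}, the sum of $u*g$ over the ends introduced so far is
\[
2\delta_0-2\cdot2^{-K_n}\sum_a\iota_a\Psi .
\]
Proposition \ref{PROP:fact} writes this as $-2\sum_ju_j*G_j$. We discard the terms which vanish.

\emph{Unbalanced nodes.} For each $j$ create the ends $(\pm u_j,0,0)$ by (M3), and put
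\[
\Lambda_j=\big\lceil\rho_n^{-1}(1+\eps)^{N_n}\|2G_j\|_M\big\rceil .
\]
Extend the end $(u_j,0,0)$ by $\Lambda_j$ applications of (M1) with one term, modified so that each adds $2G_j/\Lambda_j$ to the second entry of the type. The last end has the form $(u_j,2G_j,i)$. Each of the new nodes satisfies
\begin{equation}\label{EQ:imb}
\Big\|\sum_\cc g_{\lambda,\cc}\Big\|_M\le2\rho_n(1+\eps)^{-N_n}.
\end{equation}

Now the sum of $u*g$ over all ends is zero. The functions $u$ occur in opposite pairs, so their total mass is zero too. We have $|W_n|=2^{(s+1)eK_n}$, and each of $\nu_1$, $|\Sigma|$, $L$ is at most $2^{2e}$. Hence, for a suitable $C_1=C_1(s)$, Lemma \ref{LEM:close} applies with $M=M_n$ and $Q=Q_n$. We use it to remove all the ends.

In the resulting scheme every port lies in a junction, except for the reserved ports. Each junction has at most one virtual port. By \eqref{EQ:eps} and Proposition \ref{PROP:fact}, there are at most $CQ_n^4\rho_n^{-1}$ junctions, and
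\begin{equation}\label{EQ:sizes}
\|g_{\lambda,\cc}\|_1\le Q_n^4,\qquad\sum_{\lambda\text{ real}}\|u_\lambda\|_A\le CQ_n^4+C\rho_n^{-1}2^{-K_n/(2s)} .
\end{equation}
In each junction, we label the ports by distinct elements $\kappa\in\FF_4$.

\step3 Lines and points. A line of stage $n$ is a tuple $\ell=(n,\mathbf a,\lambda,\sigma)$, where $\mathbf a$ is a class, $\lambda$ is a real node and $\sigma\in\Sigma^{N_n}$. Its group of positions is $A_\ell=\Theta^{N_n}$. On $A_\ell\times V$ we define
\[
U_\ell=\mu_n\sum_\theta\delta_\theta\otimes u^{\mathbf a}_{\sigma,\theta}\otimes u_\lambda,\qquad
F_\ell=t_n\sum_\theta\delta_\theta\otimes f^{\mathbf a}_{\sigma,\theta}\otimes g_{\lambda,\cc(\theta)} .
\]

A point of stage $n$ is a tuple $x=(n,\mathbf a,J,\sigma,\theta)$, where $J$ is a junction, $\sigma\in\Sigma^{N_n}$, and $\theta\in\Theta^{N_n}$ has the colour of $J$. Each port of $J$, with label $\kappa$, places $x$ on one line, with the shift of that port.
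\begin{itemize}
\item A port of a real node $\lambda$ places $x$ at position $\theta$ on the line $(n,\mathbf a,\lambda,\sigma+\kappa\widehat\theta)$.
\item A port of the virtual node $(a,\bar\sigma,\bar\theta,\varsigma)$ places $x$ at position $(\theta,\bar\theta)$ on the line of stage $n+1$ with class $(\mathbf a,a)$, entry node $\varsigma$ and state $(\sigma+\kappa\widehat\theta,\bar\sigma)$.
\end{itemize}
The second rule fills exactly the positions of parity $1$ on the entry lines of stage $n+1$. So every position receives exactly one point, except for the positions of parity $1$ on the entry lines of stage $1$. We fill each of these with a new \emph{initial} point, lying on no other line and having shift zero.

The virtual nodes were defined so that, at the position in the second rule, $U_\ell$ and $F_\ell$ are given by the formulas of stage $n$ for the virtual node. Recall also that $u_{\sigma,\theta}$ and $f_{\sigma,\theta}$ are unchanged when a multiple of $\widehat\theta$ is added to $\sigma$. The junction conditions therefore give two facts.
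\begin{enumerate}
\item[(A)] At every non-initial point $x$, the functions $U_\ell(k,\cdot+h(\ell,k))$ with $x(\ell,k)=x$ add up to zero.
\item[(B)] At every point $x$, the functions $F_\ell(k,\cdot+h(\ell,k))$ with $x(\ell,k)=x$ coincide. We call their common value $f_x$.
\end{enumerate}

Let us check \eqref{EQ:girth}. Suppose that two or three lines form a cycle, and let $n$ be the least of their stages. A point of stage $n-1$ lies on at most one line of stage $n$, so all points of the cycle have stage at least $n$. Retain only the first $N_n$ components of all states and positions. Passing through a point from one line to the next then changes the state by $\kappa\widehat\theta$, where $\kappa\ne0$ and $\theta$ is the position of the point on both lines. These changes add up to zero. By \eqref{EQ:indep}, all the positions $\theta$ in the cycle are equal. This is impossible, since distinct points on a line of stage $n$ have distinct positions.

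Let $G$ and $f$ be given by Theorem \ref{THM:group}.

\step4 Estimates. We abbreviate $N=N_n$. Expand $\cc\mapsto g_{\lambda,\cc}$ in the characters of $\FF_4$. The coefficient of the trivial character vanishes for a balanced node, and it is controlled by \eqref{EQ:imb} otherwise. By \eqref{EQ:K2}, \eqref{EQ:eps}, \eqref{EQ:t} and \eqref{EQ:sizes},
\[
\|F_\ell\|_M\le1+3\rho_n^{-1}Q_n^5\gamma^{N}\le C .
\]
Next, we sum \eqref{EQ:K3} over the classes, of which there are at most $2^N$, and over the junctions. The points of stage $n$ thus form a family with
\[
S\le2^N\cdot CQ_n^4\rho_n^{-1}\cdot Q_n^4\cdot\rho_n^{-1}(\gamma/2)^N\le C\gamma^{3N/8}.
\]
The initial points satisfy the same bound with $n=1$. Summing over $n$ and using \eqref{EQ:norm}, we obtain
\begin{equation}\label{EQ:bounded}
\|f\|_M\le C .
\end{equation}
Finally, \eqref{EQ:K1} and \eqref{EQ:sizes} give
\begin{equation}\label{EQ:cost}
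\sum_\ell\|U_\ell\|_A\le C\sum_n\big(\gamma^{3N_n/16}+2^{-K_n/(2s)}\big).
\end{equation}
Since $K_n\ge c_0N_n/e$ and $N_n$ is strictly increasing, the right hand side tends to zero as $N_1\to\infty$.

\step5 Conclusion. Transport $U_\ell$ to the coset $(A_\ell\times V)y_\ell$ in $G$. This does not increase $\|U_\ell\|_A$. By \eqref{EQ:rel} and (A), the pointwise sum $v=\sum_\ell U_\ell$ is supported on the cosets $g_xV$ of the initial points. In particular, it has finite support.

Each initial point contributes $-\mu_1t_1$ to $\langle f,v\rangle$. A non-trivial character $\psi(y_1y_2)$ has mean $1/4$, so the proportion of $\theta\in\Theta^{N_1}$ with colour of parity $1$ is $\frac12(1-4^{-N_1})$. There are $2|\Sigma|^{N_1}$ entry lines at stage $1$. Hence
\[
\langle f,v\rangle=-(1-4^{-N_1}).
\]
For $T_\phi\in\M_p^q(G)$, put
\[
\Phi(T_\phi)=\langle\phi,v\rangle-\sum_\ell\langle\phi,U_\ell\rangle .
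\]
By \eqref{EQ:cost}, this functional has the form $\sum_j\langle T_\phi\xi_j,\eta_j\rangle$ with $\sum_j\|\xi_j\|_p\|\eta_j\|_{q'}<\infty$, so it is weak* continuous. It vanishes whenever $\phi$ has finite support, and therefore on all of $\PP_p^q(G)$. On the other hand, \eqref{EQ:pair}, \eqref{EQ:bounded} and \eqref{EQ:cost} show that $|\Phi(T_f)|\ge\frac12$ when $N_1$ is large. Thus $T_f\notin\PP_p^q(G)$.

Every countable group embeds in a group with two generators \cite{HNN}. Extending $f$, $\xi_j$ and $\eta_j$ by zero preserves all the properties just established. This completes the proof.
\end{proof}

\begin{rem}
The group depends on $(p,q)$. The assumptions $p,q\ne2$ are used in Propositions \ref{PROP:switch} and \ref{PROP:fact}, in agreement with Theorem \ref{THM:main}(i). The strict inequality $p<q$ is used in Corollary \ref{COR:restr}.
\end{rem}

\end{document}
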